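# Born–Infeld densities and Duistermaat–Heckman measures for general moment maps

Claude

*Autonomous unpublished manuscript*

## 1. Previous results

Let $G$ be a compact Lie group with an invariant inner product on $\mathfrak g$, and let $(M,\omega,\Phi)$ be a Hamiltonian $G$-space with $G$-valued moment map. Alekseev, Meinrenken and Woodward [AMW] construct a form $\mathcal T$ on $G$ from a lift of $\operatorname{Ad}$ to $\operatorname{Pin}(\mathfrak g)$. Their main theorem says that $(e^\omega\Phi^*\mathcal T)_{\rm top}$ vanishes nowhere. The resulting Liouville measure is preserved by fusion. Its push-forward, the Duistermaat–Heckman (DH) measure, computes $\operatorname{Vol}(M/\!/G)$, provided the principal stabilizers are finite and every component of $\Phi^{-1}(e)$ meets the principal stratum.

The strongest later results I know are the following.

* Alekseev, Bursztyn and Meinrenken [ABM] prove the non-vanishing for strong Dirac maps, using pure spinors. They extend the volume form and its fusion property to noncompact groups with an invariant pseudo-metric. Zerouali [Ze] treats DH measures for twisted conjugation.
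* Xu's quasi-symplectic groupoids [X, BCWZ] unify the various moment map theories, but the DH theorems for groupoids concern symplectic groupoids. Crainic, Fernandes and Martínez Torres [CFM] prove DH and Weyl formulas for a source-proper symplectic groupoid itself. Zwaan [Zw] treats locally free, effective actions of regular, source-proper, source-connected symplectic groupoids, for proper moment maps with connected fibres. He names the quasi-symplectic case as a future goal.
* At singular values, asymptotics of the related Witten integrals are known for cotangent bundles [R] and circle actions [KR]. Dang and Nohra [DN] study the zero-area limit of Yang–Mills theory, with a separate treatment of the degenerate genus one case.

This paper makes four improvements.

1. The main theorem of [AMW] is the equality case of an inequality valid for **every** 2-form and **every** map. This gives a closed formula for the Liouville measure and a converse theorem (Theorem A).
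2. The measure and its product property extend to all quasi-symplectic groupoids (Theorem B).
3. The DH and Weyl formulas hold for all proper quasi-symplectic groupoids. No regularity, freeness, effectiveness or connectedness of fibres is assumed (Theorem C). This carries out Zwaan's goal.
4. The DH measure determines the dimension and a weighted volume of the reduced space at **every** value, with no hypothesis on stabilizers (Theorem D). This gives a Witten volume formula for every compact group, genus and choice of boundary holonomies (Corollary E).

Two ideas are borrowed. The pure spinor interpretation of $\mathcal T$ comes from [ABM]. For submanifolds, the interpretation of the Born–Infeld density as the norm of a pure spinor, and the resulting calibration bounds, are due to Koerber [K] and Gmeiner–Witt [GW].

## 2. Statements

Manifolds are Hausdorff, second countable and of pure dimension.

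### The sharp form of the volume theorem

Let $(\rho,\beta):A\hookrightarrow TN\oplus T^*N$ be a Lagrangian subbundle. This means that $\operatorname{rank}A=\dim N$ and $\beta a(\rho a)=0$ for all $a\in A$.

A *triple* $(M,\omega,\Phi)$ consists of any manifold, any 2-form on it, and any smooth map $\Phi:M\to N$. Call it *$A$-Hamiltonian at $m$* if:

* **(H1)** $\ker\omega_m\cap\ker d_m\Phi=0$.
* **(H2)** For each $a\in A_{\Phi(m)}$ there is $a_M\in T_mM$ with $d\Phi(a_M)=\rho a$ and $\iota_{a_M}\omega=\Phi^*\beta a$.

By (H1), $a_M$ is unique. The *group case* is $N=G$ and $A=G\times\mathfrak g$, with
$$\rho\xi=\xi^L-\xi^R,\qquad \beta\xi=\tfrac12(\theta^L+\theta^R)\cdot\xi .$$

**Theorem A.** *Let $h$ be a Riemannian metric on $N$. Locally, and uniquely up to sign, there is a smooth form $\psi$ of mixed degree and of $h$-norm $1$ such that*
$$\iota_{h^{-1}\beta a}\psi+h\rho a\wedge\psi=0\qquad(a\in A).$$

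1. *Every triple satisfies the inequality of densities*
$$\big|(e^\omega\Phi^*\psi)_{\rm top}\big|\ \le\ \sqrt{\det(\omega+\Phi^*h)}. \tag{1}$$
*The two sides are equal and nonzero at $m$ if and only if the triple is $A$-Hamiltonian at $m$.*

2. *In the group case, let $h$ be half the bi-invariant metric. Then $\psi=\pm\mathcal T$. Hence the Liouville measure of [AMW] equals $\sqrt{\det(\omega+\Phi^*h)}$ everywhere, including where $\omega$ degenerates.*

3. *In the situation of 2, let $G$ be 1-connected, let $M$ be compact, and suppose $d\omega=\Phi^*\eta$, where $\eta$ is the Cartan 3-form. There is a $G$-action making $(M,\omega,\Phi)$ a group-valued Hamiltonian space if and only if the two sides of (1) are everywhere equal and nonzero. The action is unique.*

### Quasi-symplectic groupoids

A *quasi-symplectic groupoid* is a Lie groupoid $\mathcal G\rightrightarrows N$ with a multiplicative 2-form $\Omega$ and a closed 3-form $\eta$ on $N$, satisfying $d\Omega=t^*\eta-s^*\eta$ and the following nondegeneracy condition. The maps $\rho=dt$ and $\beta a=\Omega(a,\cdot)|_{TN}$ embed $A=\ker ds|_N$ as a Lagrangian subbundle. Negating both forms gives $\mathcal G^-$.

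A *Hamiltonian $\mathcal G$-space* is a triple satisfying (H1), with an action of $\mathcal G$ along $\Phi$, such that
$$d\omega=\Phi^*\eta,\qquad {\rm act}^*\omega={\rm pr}_1^*\Omega+{\rm pr}_2^*\omega.$$
The infinitesimal action then satisfies (H2). Each orbit in $N$ is a Hamiltonian space, and the conjugation groupoid $G\ltimes G$ gives the group-valued theory [X].

For a bilinear form $B$ on $T_{\Phi(m)}N$, put
$$Q_B=\omega+\Phi^*B,\qquad P_B(a,u)=\beta a(u)+B(\rho a,u).$$
Then $|\det P_B|$ is a density on $A\oplus TN$. Given a smooth positive density $\sigma$ on this bundle, and any $B$ with $P_B$ nondegenerate, define
$$\nu_\sigma=\Big(\frac{\sigma}{|\det P_B|}\Big)^{1/2}\,|\det Q_B|^{1/2}. \tag{2}$$

A *transverse density* is a quotient $\tau=\mu/\alpha$ of positive densities $\mu$ on $TN$ and $\alpha$ on $A$. It is *invariant* if it is preserved by the local bisections of $\mathcal G$.

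**Theorem B.** *Let $\mathcal G$ be any quasi-symplectic groupoid.*

1. *Formula (2) is independent of $B$ and defines a smooth positive density on every Hamiltonian $\mathcal G$-space.*

2. *Let $M_1$ be a Hamiltonian $\mathcal H_1\times\mathcal G$-space and $M_2$ a Hamiltonian $\mathcal G^-\times\mathcal H_2$-space. Fix densities $\sigma_1,\sigma,\sigma_2$ for the three groupoids. Suppose $\mathcal G$ acts freely and properly on $Z=M_1\times_NM_2$, so that $M'=Z/\mathcal G$ is a Hamiltonian $\mathcal H_1\times\mathcal H_2$-space [X]. Then*
$$\nu_{M'}=(\nu_{M_1}\otimes\nu_{M_2})/\sigma,$$
*using the identifications $T(M_1\times M_2)/TZ\cong TN$ and $TZ/A\cong TM'$.*

3. *If $\tau=\mu/\alpha$ is invariant, then $\nu_{\alpha\mu}/\alpha$ is an invariant transverse density for $\mathcal G\ltimes M$. It depends only on $\tau$. Its construction commutes with restriction to submanifolds of $N$ transverse to the orbits.*

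Part 2 covers reduction and Morita equivalence.

### DH measures

From now on $\mathcal G$ is proper and $\Phi$ is a proper map. I use two published facts.

**Transverse measures** [W, CM]. A proper groupoid has invariant transverse densities. Each one, $\tau=\mu/\alpha$, defines a Radon measure $\bar\tau$ on the orbit space. Restriction to a transversal does not change this measure on the set of orbits that the transversal meets. If the source fibres are compact and have $\alpha$-mass $1$, then $\bar\tau$ is the push-forward of $\mu$.

**Charts** [Zu, Corollary 2.6]. Let $x\in N$ have isotropy group $K$, which is compact and possibly disconnected. There is a slice through $x$, identified with an invariant ball $U\subset\mathfrak k^*$ about $0$, over which $\mathcal G$ is $K\ltimes U\subset T^*K$. There $\Omega=\Omega_{\rm can}+t^*\gamma-s^*\gamma$ and $\eta=d\gamma$ for some 2-form $\gamma$ on $U$.

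Fix an invariant $\tau$. Theorem B gives a measure $\bar\nu$ on $M/\mathcal G$. Define the **DH measure** $\mathfrak m$ to be its push-forward to $N/\mathcal G$.

If the source map is proper, this definition includes the push-forward of every $\nu_\sigma$. Indeed, solve $\alpha\mu=\sigma$ and $\mu/\alpha=\tau$. The $\alpha$-mass $c$ of the source fibres is an invariant function, and we may replace $(\alpha,\mu)$ by $(\alpha/c,c\mu)$. In particular we recover the DH measures of [AMW] and [Zw].

For $b=[x]\in N/\mathcal G$, write $\mathcal O_b$ for the orbit. The reduced space $M_b=\Phi^{-1}(x)/\mathcal G_x$ is a stratified symplectic space, by §5 and [SL]. Define:

* $\kappa(b)=|\pi_0\mathcal G_x|$.
* $\mathcal V(b)$, the total mass of $\bar\nu$ for the Hamiltonian space $\mathcal O_b$. In the group case this is the Liouville volume of the conjugacy class.
* $v(b)=\int_{M_b}|\pi_0\mathcal G_m|^{-1}\,d{\rm vol}$, where $\mathcal G_m$ is the stabilizer of $m$. The integral is over the strata of maximal dimension, with their symplectic volume.

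In a chart, choose a maximal torus $T$ and a Weyl chamber for the identity component $K^0$. Let $\pi:U\cap\mathfrak t_+^*\to N/\mathcal G$ be the projection. An affine subspace of $\mathfrak t^*$ with rational direction carries a Lebesgue measure $\tilde\ell$, normalized by the lattice $\operatorname{Hom}(\ker\exp_T,\mathbb Z)$. On a finite union of such subspaces of equal dimension, define the *lattice measure*
$$\ell=\pi_*\big(\tilde\ell/\#\pi^{-1}(\pi\xi)\big).$$

**Theorem C.** *Suppose $M/\mathcal G$ is connected, and let $\Delta=\Phi(M)/\mathcal G$. There is an integer $k$ such that, in each sufficiently small chart, $\pi^{-1}\Delta$ lies in a finite union of $k$-dimensional affine subspaces with rational direction. On $\Delta$,*
$$\mathfrak m=\kappa\,\mathcal V\,v\,\ell. \tag{3}$$
*In such a chart, off finitely many affine subspaces of smaller dimension, $\kappa$ is locally constant and $v$ is locally polynomial.*

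*Moreover, with $\ell$ the full-dimensional lattice measure, the Weyl formula $\bar\tau=\kappa\mathcal V^2\ell$ holds on $N/\mathcal G$.*

These formulas also show that $\ell$ is independent of the chart.

Now drop the connectedness assumption. Fix any $b$ with $M_b\ne\emptyset$, and a chart centred at $b$. Let $X_1,\dots,X_s$ be the connected strata of $M_b$ of maximal dimension. At a point over $X_i$, let $H_i\subset K$ be the stabilizer. Let $W_i$ be the complement of the $H_i$-fixed vectors in the symplectic slice, with quadratic moment map $J_i$ and symplectic volume $dw$. Split $\mathfrak k^*=\mathfrak h_i^\perp\oplus\mathfrak h_i^*$ using an invariant inner product. For $F\in C_c(\mathfrak k^*)^K$, put
$$\mathfrak n_i(F)=\int_{\mathfrak h_i^\perp\times W_i}F(\zeta+J_i(w))\,d\zeta\,dw,$$
where $d\zeta$ is dual to the invariant density of mass $1$ on $K/H_i$.

**Theorem D.** *Let $d=\frac12(\dim M-\dim\mathcal O_b-\dim M_b)$. The numbers $\mathfrak n_i(F)$ and $\operatorname{Vol}X_i$ are finite. For every $\chi\in C(M/\mathcal G)$,*
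$$\lim_{\varepsilon\to0^+}\varepsilon^{-d}\int\chi\,F(\Phi/\varepsilon)\,d\bar\nu=\mathcal V(b)\sum_i\mathfrak n_i(F)\int_{X_i}\chi\,d{\rm vol},$$
*where $F(\Phi/\varepsilon)$ is read in the chart. In particular, the DH measure of the $\varepsilon$-ball about $b$ has exact order $\varepsilon^d$.*

In the group case take $b=e$, and regard $\mathfrak m$ as an invariant measure on $G$. Write $\operatorname{vol}$ for Riemannian volume. For an irreducible character $\chi_\lambda$, write $p(\lambda)\ge0$ for its Laplace eigenvalue.

**Corollary E.** *Let $G$ be any compact Lie group, and $M$ any compact group-valued Hamiltonian $G$-space with $M/\!/G\neq\emptyset$. Put $d=\frac12(\dim M-\dim M/\!/G)$. Then*
$$\lim_{t\to0^+}\frac{t^{(\dim G-d)/2}}{(\operatorname{vol}G)^2}\sum_\lambda e^{-tp(\lambda)}\dim\lambda\,\langle\mathfrak m,\chi_\lambda\rangle=\sum_ic_i\operatorname{Vol}X_i, \tag{4}$$
*where*
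$$c_i=\frac{1}{(4\pi)^{\dim H_i/2}\operatorname{vol}H_i}\int_{W_i}e^{-|J_i(w)|^2/4}\,dw .$$
*For a nonempty moduli space of flat $G$-bundles in genus $\mathsf g$, with boundary classes $\mathcal C_1,\dots,\mathcal C_r$, take $M=G^{2\mathsf g}\times\prod_j\mathcal C_j$. The left side of (4) is then*
$$\lim_{t\to0^+}t^{(\dim G-d)/2}(\operatorname{vol}G)^{2\mathsf g-2}\sum_\lambda e^{-tp(\lambda)}\frac{\prod_j\operatorname{Vol}(\mathcal C_j)\chi_\lambda(\mathcal C_j)}{(\dim\lambda)^{2\mathsf g+r-2}}.$$

A connected quotient has just one top stratum [SL], so in that case (4) computes its volume. If $H_i$ is finite, then $W_i=0$, $d=\dim G$ and $c_i=1/|H_i|$, which is the formula of [AMW].

## 3. Proof of Theorem A

Work at one point. Put $E=T_mM$, $V=T_{\Phi(m)}N$, $\varphi=d_m\Phi$ and $n=\dim V$. For $(u,p)\in V\oplus V^*$, let $c(u,p)=\iota_u+p\wedge$ act on $\bigwedge V^*$. Then $c(u,p)^2=p(u)$.

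**The form $\psi$.** For $a,a'\in A$, the anticommutators are
$$\{c(a),c(a')\}=0,\qquad\{c(a),c(a')^*\}=h(\rho a,\rho a')+h^{-1}(\beta a,\beta a').$$
The last expression is an inner product on $A$, so these are the canonical anticommutation relations. Hence
$$\textstyle\bigwedge V^*\cong\bigwedge A\otimes\bigcap_a\ker c(a)^*.$$
By counting dimensions, the joint kernel is a line. It varies smoothly, since its rank is constant. The equations for $\psi$ say exactly that $c(a)^*\psi=0$ for all $a$.

**The inequality.** Fix a basis of $E$, and define a linear functional on $\bigwedge V^*$ by $I(\chi)=(e^\omega\varphi^*\chi)_{\rm top}$. I claim that
$$\|I\|^2=\det(\omega+\varphi^*h). \tag{5}$$

Replacing $(E,V,\varphi,\omega)$ by $(E\oplus\mathbb R,V\oplus\mathbb R,\varphi\oplus1,\omega\oplus0)$ changes neither side. So we may assume that $\dim E$ is even. By continuity, we may then assume that $\omega$ is nondegenerate. Both sides transform in the same way under a change of basis, so choose a Darboux basis $e_1,f_1,e_2,f_2,\dots$, and put $\Pi=\sum e_i\wedge f_i$.

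Checking monomials gives $(e^\omega\wedge\zeta)_{\rm top}=\langle e^\Pi,\zeta\rangle$ for $\zeta\in\bigwedge E^*$. Thus $I=e^{\varphi_*\Pi}$. In a suitable orthonormal basis of $V$ we have $\varphi_*\Pi=\sum t_j\,u_{2j-1}\wedge u_{2j}$. The matrix of $\Pi$ is $-\omega^{-1}$, and $\det\omega=1$. Therefore
$$\|I\|^2=\prod_j(1+t_j^2)=\det(1+\varphi\omega^{-1}\varphi^T)=\det(\omega+\varphi^T\varphi).$$
This proves (5). Now (1) is the Cauchy–Schwarz inequality $|I(\psi)|\le\|I\|$.

**The equality case.** Since $(\omega+\varphi^*h)(v,v)=|\varphi v|^2$, the kernel of $\omega+\varphi^*h$ is $\ker\omega\cap\ker\varphi$. So $I\neq0$ if and only if (H1) holds. Assume (H1), and put
$$L=\{(\varphi v,p):\ \iota_v\omega=\varphi^*p\}\subset V\oplus V^*.$$
By (H1), the map $(v,p)\mapsto\iota_v\omega-\varphi^*p$ is onto $E^*$, and its kernel maps injectively to $V\oplus V^*$. Thus $\dim L=n$.

For $z=(\varphi v,p)\in L$, we have
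$$e^\omega\varphi^*(c(z)\chi)=\iota_v(e^\omega\varphi^*\chi),$$
which has no top-degree part. Hence $I\circ c(z)=0$. The subspace $\{z:I\circ c(z)=0\}$ is isotropic, because $I\ne0$ and $c(u,p)^2=p(u)$. It contains $L$, so it equals $L$.

Equality holds in Cauchy–Schwarz exactly when $I$ is a multiple of $\langle\psi,\cdot\rangle$. This is equivalent to $I\circ c(a)=0$ for all $a\in A$, hence to $A\subset L$. That inclusion is (H2), and part 1 follows.

Given (H2), condition (H1) is equivalent to the minimal degeneracy condition of [AMW], namely $\ker\omega=\{a_M:\beta a=0\}$. Indeed, if (H1) holds and $v\in\ker\omega$, then $a=(\varphi v,0)$ lies in $L=A$, and $v=a_M$. The converse follows from the injectivity of $(\rho,\beta)$.

**Part 2.** Use the right trivialization of $TG$, and put $S=\operatorname{Ad}_g$. Then $\rho\xi=(S-1)\xi$ and $h^{-1}\beta\xi=(S+1)\xi$.

The Clifford algebra of [AMW] has generators $x_\xi$ with $x_\xi^2=h(\xi,\xi)$. By definition, $\mathcal T_g$ is the image of a Pin lift $\tilde g$ of $S$ under the symbol map that sends $x_\xi$ to $\frac12\theta^R\cdot\xi=h\xi$. Write $y\mapsto y'$ for the parity automorphism. Under the symbol map,

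* $y\mapsto x_\xi y$ becomes $h\xi\wedge+\iota_\xi$;
* $y\mapsto y'x_\xi$ becomes $h\xi\wedge-\iota_\xi$.

The defining relation $\tilde g'x_\xi=x_{S\xi}\tilde g$ therefore reads
$$\big(\iota_{(S+1)\xi}+h(S-1)\xi\wedge\big)\mathcal T_g=0.$$
Also, $\tilde g$ is a product of elements $x_\xi$ with $h(\xi,\xi)=1$. Each acts as a self-adjoint involution, hence as an isometry. So $\|\mathcal T_g\|=1$, and $\mathcal T=\pm\psi$.

**Part 3.** Necessity follows from parts 1 and 2. Conversely, part 1 provides unique vector fields $\xi_M$ satisfying (H2). They are smooth, since they solve $Q_h(\xi_M,\cdot)=\Phi^*(\beta\xi+h\rho\xi)$ and $Q_h$ is invertible.

The rest is the usual argument for Dirac maps (compare [BCWZ]). The equivariant extension of $\eta$ is closed, so $d\beta\xi+\iota_{\rho\xi}\eta=0$. Hence $\mathcal L_{\xi_M}\omega=0$, and
$$\iota_{[\xi_M,\zeta_M]}\omega=\mathcal L_{\xi_M}\Phi^*\beta\zeta=\Phi^*\beta[\xi,\zeta].$$
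The bracket $[\xi_M,\zeta_M]$ is also $\Phi$-related to $\rho[\xi,\zeta]$. By uniqueness it equals $[\xi,\zeta]_M$. This Lie algebra action integrates, because $M$ is compact and $G$ is 1-connected. The resulting action preserves $\omega$ and makes $\Phi$ equivariant. The remaining axioms are (H2) and minimal degeneracy. ∎

## 4. Proof of Theorem B

Keep the notation of §3, and write $r:A\to E$ for $a\mapsto a_M$.

**Part 1.** Let $h$ be any inner product on $V$. Isotropy gives
$$|\beta a\pm h\rho a|^2=|\beta a|^2+|\rho a|^2 .$$
Hence the maps $P_{\pm h}:A\to V^*$ are invertible, and
$$|\det P_h|=|\det P_{-h}|. \tag{6}$$
The map $Q_h:E\to E^*$ is invertible by (H1), and $Q_hr=\varphi^*P_h$ by (H2). Put $D=P_h^{-1}(B-h)\varphi:E\to A$. Then
$$Q_h^{-1}Q_B=1+rD,\qquad P_h^{-1}P_B=1+Dr.$$
These two operators have the same determinant. So (2) has the same value for $B$ as for $h$. Taking $B$ to be a Riemannian metric shows that $\nu_\sigma$ is smooth and positive.

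In particular, (2) is *gauge invariant*. For a skew form $\gamma$ on $V$, replacing $(\omega,\beta)$ by $(\omega+\varphi^*\gamma,\ \beta+\gamma(\rho\,\cdot,\cdot))$ amounts to replacing $B$ by $B+\gamma$.

**Part 2.** Let $E$ be the tangent space of $M_1\times M_2$ at a point of $Z$. Let $\varphi_1,\varphi_2:E\to V$ be the differentials of the two maps to $N$, and put $\delta=\varphi_1-\varphi_2$. Let $r:A\to E$ be the diagonal infinitesimal action. It is injective, and $\delta r=0$.

Choose $B=h\oplus(-h)\oplus h'$, where $h'$ is a metric on the base of $\mathcal H_1\times\mathcal H_2$. Then $P_B=P_h\oplus(-P_h)\oplus P_{h'}$. So $Q=Q_B$ is nondegenerate by part 1. By (H2),
$$Q(ra,v)=P_h(a,\delta v),\qquad Q(v,ra)=-P_{-h}(a,\delta v).$$
The first identity shows that $\delta^*$ is injective, so $\delta$ is onto. On $\ker\delta=TZ$, the terms $h$ and $-h$ cancel. There $Q$ is the pull-back of the form $Q_{h'}$ of $M'$.

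In a splitting $E\cong A\oplus TM'\oplus V$, we therefore have
$$Q=\begin{pmatrix}0&0&P_h\\0&Q_{h'}&*\\-P_{-h}^T&*&*\end{pmatrix}.$$
By (6), $|\det Q|=|\det P_h|^2|\det Q_{h'}|$. Thus
$$\frac{|\det Q|}{|\det P_B|}=\frac{|\det Q_{h'}|}{|\det P_{h'}|}.$$
Multiply by $\sigma_1\sigma^2\sigma_2$ and take square roots to obtain the claim.

**Part 3.** By (2), $\nu_{\alpha\mu}/\alpha$ depends on $(\alpha,\mu)$ only through $(\mu/\alpha)^{1/2}$.

Let $c$ be a local bisection, and put $\gamma=c^*\Omega$. The map $m\mapsto c(\Phi m)m$ pulls $\omega$ back to $\omega+\Phi^*\gamma$. By multiplicativity, conjugation by $c$ pulls $\Omega$ back to $\Omega+t^*\gamma-s^*\gamma$. It therefore pulls $\beta$ back to $\beta+\gamma(\rho\,\cdot,\cdot)$. So $c$ identifies the linear data at corresponding points, up to a gauge transformation. Since it preserves $\tau$, it preserves $\nu_{\alpha\mu}/\alpha$. Every arrow lies on a local bisection, which proves invariance.

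Let $S\subset N$ be transverse to the orbits. By (H2), $\Phi$ is transverse to $S$. Put $Y=\Phi^{-1}S$ and $A_S=\rho^{-1}(TS)$. At a point, choose a complement $A'$ to $A_S$ in $A$. Then
$$V=TS\oplus\rho A',\qquad E=TY\oplus rA'.$$
By isotropy there is a skew form $\gamma$ on $V$ that vanishes on $TS\times TS$ and satisfies $\gamma(\rho a',\cdot)=-\beta a'$ for $a'\in A'$. Apply this gauge transformation, which does not change the restricted data.

Now $\beta A'=0$. It follows that $rA'\subset\ker\omega$, and that $\beta A$ annihilates $\rho A'$. So the linear data split as a direct sum. One summand is $(A_S,TS,TY)$, which inherits (H1) and (H2). The other is $A'\cong\rho A'\cong rA'$, with $\beta=0$ and $\omega=0$. For a block-diagonal metric $h$, the second summand contributes the same determinant to $Q_h$ as to $P_h$. It cancels in (2), which proves compatibility with restriction. ∎

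**Special cases.** For a symplectic groupoid, the choices $B=0$ and $\sigma=|\det P_0|$ give the symplectic volume. In the group case, $\sigma=|\det P_h|$ gives the measure of Theorem A. Taking $B=0$ then gives the formula of [AMW] on the locus where $\omega$ is nondegenerate.

Fusion invariance is also a change of $B$. For the fused space, $\tilde\omega+\tilde\Phi^*h=\omega+\Phi^*B$ with
$$B(u,u')=(h\oplus h)(u,u')+\theta^R(u_2)\cdot\theta^L(u_1').$$
The extra term changes only one off-diagonal block of $P_B$, so it leaves $\det P_B$ unchanged.

## 5. Proof of Theorem C

### Reduction to a compact group

Fix a chart $U\subset\mathfrak k^*$. Put
$$Y=\Phi^{-1}U,\qquad J=\Phi|_Y,\qquad \omega_Y=\omega|_Y-J^*\gamma.$$
By §4, $Y$ is a Hamiltonian space for $(K\ltimes U,\Omega_{\rm can})$. Since $P_0$ is nondegenerate for this groupoid, so is $\omega_Y$. Thus $Y$ is an ordinary Hamiltonian $K$-manifold, and $J:Y\to U$ is proper. Its reduced spaces are the spaces $M_b$ for $b\in U/K$.

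Let $dg$ be the Haar density of mass $1$ on $K$, and $d\xi$ the dual density on $\mathfrak k^*$. Write the restriction of $\tau$ as $f^2d\xi/dg$, where $f$ is smooth, positive and invariant. By Theorem B,
$$\bar\nu|_{Y/K}\ \text{ is the push-forward of }\ f(J)\,d{\rm vol}_Y. \tag{7}$$
Applying this to an orbit gives
$$\mathcal V(\pi\xi)=f(\xi)\operatorname{Vol}(K\xi),\qquad\text{and in particular}\quad \mathcal V(\pi 0)=f(0). \tag{8}$$

The theorem is local on $N/\mathcal G$. By properness, only finitely many of the components and fixed-point manifolds considered below meet the preimage of a smaller concentric ball. We work over that ball.

### One component

Let $Y_j$ be a component of $Y$. The principal cross-section theorem [LMTW, Theorem 3.1] gives an open face $\Sigma$ of $\mathfrak t^*_+$ with the following properties:

* $J(Y_j)\cap\Sigma$ is dense in $J(Y_j)\cap\mathfrak t_+^*$.
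* $Z=Y_j\cap J^{-1}\Sigma$ is a connected symplectic submanifold.
* $K^0Z$ is dense in $Y_j$.

Let $K_\Sigma\subset K^0$ be the common stabilizer of the points of $\Sigma$. It is connected. It acts on $Z$ through its abelianization, because $J(Z)$ annihilates $[\mathfrak k_\Sigma,\mathfrak k_\Sigma]$.

The complement of $K^0Z$ has measure zero. Indeed, identifying $\mathfrak k^*$ with $\mathfrak k$, it is the zero set of $\operatorname{tr}\bigwedge^e\operatorname{ad}_J$, where $e=\dim K^0/K_\Sigma$. This function is real analytic in the coordinates of the Marle–Guillemin–Sternberg normal form, and its zero set has empty interior.

We have $K^0Z\cong K^0\times_{K_\Sigma}Z$. At $z\in Z$, the splitting $T_zY=T_zZ\oplus\mathfrak k/\mathfrak k_\Sigma$ is symplectically orthogonal. The second summand carries the symplectic form of the coadjoint orbit through $J(z)$. So the push-forward of $d{\rm vol}_{Y_j}$ to $\mathfrak t_+^*$ is
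$$\operatorname{Vol}(K^0\xi)\,J_*d{\rm vol}_Z. \tag{9}$$

Let $H$ be the kernel of the $K_\Sigma$-action on $Z$. Then $J(Z)$ lies in an affine subspace $L_j$ whose direction is the rational subspace $(\mathfrak k_\Sigma/\mathfrak h)^*$. The map $J:Z\to L_j\cap\Sigma\cap U$ is a proper moment map for the effective action of the torus $K_\Sigma/H$.

Its critical points lie in finitely many components of fixed sets of subtori of $T$ that act nontrivially on $Z$. On each such component, some linear function of $J$ that is nonconstant on $L_j$ is constant. Hence the critical set is null, and the critical values lie in finitely many hyperplanes of $L_j$. The set $L_j\cap(\overline\Sigma\setminus\Sigma)$ also lies in finitely many hyperplanes. The preimage in $Z$ of all these hyperplanes is null.

Off these hyperplanes, the classical theorem [DH] applies. The volume of the reduced space $Z_\xi$ is locally polynomial. It is the density of $J_*d{\rm vol}_Z$ with respect to the Lebesgue measure normalized by the character lattice of $K_\Sigma/H$. That lattice has index $|\pi_0H|$ in the character lattice of $K_\Sigma/H^0$, which is the lattice defining $\tilde\ell$. Hence
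$$J_*d{\rm vol}_Z=\frac{\operatorname{Vol}Z_\xi}{|\pi_0H|}\,\tilde\ell. \tag{10}$$
On a regular level, the stabilizer of almost every point is $H$. This holds because a finite stabilizer in $K_\Sigma/H$ acts effectively on its symplectic slice.

### Summing over components

Take any nonempty open subset of $Y_j$. Its image in $N/\mathcal G$ has dimension $\dim L_j$. Its image in $M/\mathcal G$ has dimension $\dim L_j+\dim Z_\xi$, for $\xi$ a regular value in $J(Z)$. The images of the $Y_j$, taken over all charts, form an open cover of the connected space $M/\mathcal G$. So $k=\dim L_j$ and $\dim Z_\xi$ are independent of $j$ and of the chart.

Discard the exceptional hyperplanes and the intersections of distinct $L_j$. At a remaining point $\xi$, the densities in (10) add up to
$$\int_{J^{-1}(\xi)/(K^0)_\xi}|\pi_0(K_y\cap K^0)|^{-1}\,d{\rm vol}. \tag{11}$$
The group $K_\xi/(K^0)_\xi$ has order $\kappa$. It acts on the domain of integration, with quotient $M_{\pi\xi}$. The stabilizer of $[y]$ has order $|\pi_0K_y|/|\pi_0(K_y\cap K^0)|$. By the orbit–stabilizer formula, (11) equals $\kappa v$.

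By (7), (9) and (10),
$$\mathfrak m=\pi_*\big(f\operatorname{Vol}(K^0\xi)\,\kappa v\,\tilde\ell\big).$$
The orbit $K\xi$ has $\#\pi^{-1}(\pi\xi)$ components, all of the same volume. So (8) turns this identity into (3).

The number $\kappa(\pi\xi)$ is the order of the stabilizer of $\xi$ under the linear action of $\pi_0K$ on $\mathfrak t_+^*$. It is therefore constant on $L_j$ off finitely many proper affine subspaces. Since $\kappa v$ is locally polynomial, so is $v$.

Finally, apply the same computation to the free $K$-manifold $T^*K$. Here $J_*d{\rm vol}=d\xi$, and the reduced space at $\xi$ is $K\xi$, up to the sign of its symplectic form. Thus $d\xi$ pushes forward to $\kappa\operatorname{Vol}(K\xi)^2\ell$. Multiplying by $f^2$ gives $\bar\tau=\kappa\mathcal V^2\ell$. ∎

## 6. Proofs of Theorem D and Corollary E

Let $Y$ be a Hamiltonian $K$-manifold of dimension $2n$. I use the normal form and the stratification of [SL]. The strata of $Y/\!/K$ are symplectic and form a locally finite family. Near the orbit of a point $y\in J^{-1}(0)$ with stabilizer $H$, the manifold $Y$ is modelled on
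$$\big(K\times_H(\mathfrak h^\perp\times W)\big)\times\mathbb R^{2l},\qquad J([g,\zeta,w],z)=g\cdot(\zeta+J_W(w)).$$
Here $W$ is a symplectic representation of $H$ with $W^H=0$, and $J_W$ is its quadratic moment map. Thus $|J|^2=|\zeta|^2+|J_W|^2$. The symplectic volume is $u\,d(gH)\,d\zeta\,dw\,dz$, where $u$ is smooth and equals $1$ on $\{\zeta=0,w=0\}$.

Near $[y]$, the quotient is $(W/\!/H)\times\mathbb R^{2l}$, and the stratum of $[y]$ is $\{0\}\times\mathbb R^{2l}$. Write $\dim W=2a$ and $\dim W/\!/H=2p$. Then
$$n=\dim K/H+a+l.$$
Since $W/\!/H$ is a cone, the local dimension of the quotient at $[y]$ is $2(p+l)$. For the same reason, $p=0$ exactly when $J_W^{-1}(0)=\{0\}$. In that case $|J_W(w)|\ge c|w|^2$ for some $c>0$.

**Lemma.** *Suppose $\dim Y/\!/K\le2q$, where $0\le q\le n$. For each compact $C\subset Y$ there is a constant $c$ such that*
$$\operatorname{Vol}\big(C\cap\{|J|\le\varepsilon\}\big)\le c\,\varepsilon^{n-q}\qquad\text{for all }\varepsilon>0.$$

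*Proof.* Induct on $(\dim K,|\pi_0K|)$ in lexicographic order. It suffices to consider $\varepsilon\le1$ and a small neighbourhood of a point $y\in J^{-1}(0)$. In the model at $y$, it is enough to prove
$$\operatorname{Vol}\{w:\ |w|\le1,\ |J_W(w)|\le\varepsilon\}\le c\,\varepsilon^{a-p}. \tag{12}$$
Indeed, integrating over $\zeta$ then gives the exponent $\dim K/H+a-p=n-l-p$, which is at least $n-q$.

If $H\ne K$, then (12) is the inductive hypothesis for the $H$-manifold $W$. This already proves the lemma for every $K$-manifold without fixed points.

Now let $H=K$. If $p=0$, then (12) follows from $|J_W|\ge c|w|^2$. If $p>0$, apply the case just proved to the manifold $W\setminus\{0\}$ and the compact shell $\frac12\le|w|\le1$. By homogeneity, the shell $2^{-j-1}\le|w|\le2^{-j}$ contributes at most
$$4^{-ja}\,c\,(4^j\varepsilon)^{a-p}=c\,4^{-jp}\varepsilon^{a-p}.$$
The sum over $j\ge0$ converges, which gives (12). ∎

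The lemma gives (12) for all $\varepsilon>0$. Rescaling it yields
$$\operatorname{Vol}\{w:\ |w|\le R,\ |J_W(w)|\le\varepsilon\}\le c\,R^{2p}\varepsilon^{a-p}. \tag{13}$$

**Proof of Theorem D.** Take $Y$ as in §5, and put $2q=\dim M_b$. Since $\dim Y=\dim M-\dim\mathcal O_b$, we have $d=n-q$. We may assume $F\ge0$. By (7) and (8), it suffices to find the weak limit of the measures
$$\nu_\varepsilon=\varepsilon^{-d}F(J/\varepsilon)\,d{\rm vol}_Y.$$
For small $\varepsilon$ they are supported in one compact set, by properness. Their masses are bounded, by the lemma. Let $\nu_0$ be any weak limit along a sequence $\varepsilon\to0$. It is supported on $J^{-1}(0)$. We determine it in the model at each $y\in J^{-1}(0)$.

*Suppose $l<q$.* Let $O_R$ be the open set on which $|w|<R$ and on which $|\zeta|$ and $|z|$ are less than a fixed small constant. By (13),
$$\nu_\varepsilon(O_R)\le c\,R^{2p}\,\varepsilon^{\,q-l-p}.$$
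Both exponents are nonnegative. They are not both zero, because $l<q$. Since $\nu_0(O_R)\le\liminf\nu_\varepsilon(O_R)$, we get $\nu_0(O_R)\to0$ as $R\to0$. So $\nu_0$ gives no mass to the set $\{w=0\}$ in this neighbourhood. Countably many such sets cover the preimage of the strata of dimension less than $2q$. That preimage is therefore $\nu_0$-null.

*Suppose $l=q$*, so that $[y]$ lies in some $X_i$. Then $p=0$, and the map $(\zeta,w)\mapsto\zeta+J_W(w)$ is proper. In particular, $\mathfrak n_i(F)$ is finite. Let $\chi$ be an invariant continuous function with compact support in the model neighbourhood. Substitute $\zeta=\varepsilon\zeta'$ and $w=\sqrt\varepsilon\,w'$. The Jacobian is $\varepsilon^{\dim K/H+a}=\varepsilon^d$. Dominated convergence gives
$$\int\chi\,d\nu_\varepsilon\longrightarrow\mathfrak n_i(F)\int\chi([1,0,0],z)\,dz .$$
The model also shows that the coefficient $\mathfrak n_i(F)$ is locally constant along $X_i$, hence independent of the chosen point.

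Thus every subsequential limit pushes forward to the same measure $\sum_i\mathfrak n_i(F)\,d{\rm vol}_{X_i}$ on $Y/K$. This proves the convergence. If $F(0)>0$, then each $\mathfrak n_i(F)$ is positive. The bound on the masses then shows that each $\operatorname{Vol}X_i$ is finite. ∎

**Proof of Corollary E.** The exponential map is a chart at $e$ (see [AMW, §2.4]), and $\mathcal V(e)=1$. The heat kernel of $G$ is
$$k_t=\frac1{\operatorname{vol}G}\sum_\lambda e^{-tp(\lambda)}\dim\lambda\;\chi_\lambda .$$
It vanishes off the identity component. It satisfies two standard estimates:

* $(4\pi t)^{\dim G/2}k_t(\exp\sqrt t\,\xi)\to e^{-|\xi|^2/4}$ locally uniformly as $t\to0$.
* $0\le k_t(g)\le Ct^{-\dim G/2}e^{-\operatorname{dist}(e,g)^2/(Ct)}$ for $t\le1$.

By the lemma, the ball of radius $\varepsilon$ about $e$ has $\mathfrak m$-measure at most $c\varepsilon^d$. So the contribution of the region $\operatorname{dist}(e,g)\ge R\sqrt t$ to $t^{(\dim G-d)/2}\int k_t\,d\mathfrak m$ is at most
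$$c'\sum_{j\ge0}(2^jR)^de^{-4^jR^2/C}.$$
This tends to $0$ as $R\to\infty$, uniformly in $t$. Apply Theorem D to cut-off Gaussians with $\varepsilon=\sqrt t$, and then remove the cut-off. We obtain
$$t^{(\dim G-d)/2}\int k_t\,d\mathfrak m\longrightarrow(4\pi)^{-\dim G/2}\sum_i\mathfrak n_i\big(e^{-|\cdot|^2/4}\big)\operatorname{Vol}X_i.$$
The density $d\zeta$ is $\operatorname{vol}G/\operatorname{vol}H_i$ times Euclidean measure. Performing the Gaussian integral over $\zeta$ turns the right side into $\operatorname{vol}G\cdot\sum_ic_i\operatorname{Vol}X_i$. This is (4).

For the moduli space, insert the Fourier coefficients computed in [AMW, §4.3]:
$$\langle\mathfrak m,\chi_\lambda\rangle=(\operatorname{vol}G)^{2\mathsf g}\,(\dim\lambda)^{1-2\mathsf g-r}\prod_j\operatorname{Vol}(\mathcal C_j)\chi_\lambda(\mathcal C_j).\qquad∎$$

### Two examples excluded by the hypotheses of [AMW]

Let $G=SU(2)$ be the unit 3-sphere, so that $\operatorname{vol}G=2\pi^2$ and $\operatorname{vol}T=2\pi$.

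*The closed torus.* The moduli space is $(T\times T)/\pm$, of volume $2\pi^2$. Here $H=T$, $W=0$, $d=2$ and $c=1/(4\pi^{3/2})$. Witten's series diverges at $t=0$. Formula (4) gives the correct limit
$$\lim_{t\to0^+}\sqrt t\sum_{n\ge1}e^{-t(n^2-1)}=\frac{\sqrt\pi}2 .$$

*The three-holed sphere on a wall.* Take classes with eigenvalues $e^{\pm i\theta_j}$, where $\theta_1,\theta_2>0$ and $\theta_3=\theta_1+\theta_2<\pi$. The moduli space is a point. Here $H=T$, $W=\mathbb C$, $|J_W|=|w|^2$ and $d=3$, so $c=\frac14$. Direct summation of the series confirms this value:
$$\frac2\pi\sum_{n\ge1}\frac{\sin n\theta_1\,\sin n\theta_2\,\sin n\theta_3}{n}=\frac14 .$$
Multiplying by the usual factor $\#Z(G)=2$ would assign this point the volume $\frac12$. So the constants $c_i$ are needed even when Witten's series converges.
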